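\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\chr}{\mathrm{Char}}
\newcommand{\xx}{\hat{x}}
\newcommand{\yy}{\hat{y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A short proof of the Brumfiel-Hilden conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\SL_2$ representations of a knot group are governed by a quotient $H$ of its group algebra. Brumfiel and Hilden conjectured that, in $H$, the longitude is a Laurent polynomial in the meridian with coefficients in the character ring. Berest and Samuelson proved this for torus knots, 2-bridge knots, some pretzel knots and their connected sums, treating each family separately. We give a one-page proof for all knots, using Nakayama's lemma and the fact that a knot group is generated by finitely many meridians. As a consequence, for every knot the restriction map to the character variety of the boundary torus deforms canonically into a 2-parameter family of affine cubic surfaces.
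\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and motivation}

Let $K\subset S^3$ be a knot with group $\pi$, and let $M,L\in\pi$ be its standard meridian and longitude. The characters of representations $\pi\to\SL_2(\C)$ form an affine scheme $\chr(S^3\setminus K)$, not necessarily reduced. Restriction to the subgroup generated by $M$ and $L$ defines a morphism
\[
\alpha:\chr(S^3\setminus K)\to\chr(T^2).
\]
The target is the member $X_{1,1}$ of a family of affine cubic surfaces $X_{t_1,t_2}$, whose coordinate rings are spherical double affine Hecke algebras (DAHAs) at $q=-1$. The Dunkl embedding of these algebras provides rational maps $X_{1,1}\dashrightarrow X_{t_1,t_2}$, with poles where the meridian has trace $\pm2$.

In \cite{BS16}, Berest and Samuelson conjectured that the spherical DAHA acts on the Kauffman bracket skein module of any knot complement. This action underlies the generalized Jones polynomials of \cite{BS16,BGS19}. In \cite{BS18} they formulated the case $q=-1$ as follows.\footnote{Numbered references to \cite{BS18} follow the arXiv version of October 2016.}

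\begin{conjecture}[{\cite[Conj.~1.2]{BS18}}]\label{conj_bs}
For all $t_1,t_2\in\C^*$, there is a morphism of schemes $\alpha_{t_1,t_2}:\chr(S^3\setminus K)\to X_{t_1,t_2}$ which, away from the poles, is $\alpha$ followed by $X_{1,1}\dashrightarrow X_{t_1,t_2}$.
\end{conjecture}

They related this to an older problem. The \emph{Brumfiel-Hilden algebra} $H$ is the quotient of $\C[\pi]$ obtained by making all the elements $g+g^{-1}$ central. These elements span a subalgebra $H^+$, which is the coordinate ring of $\chr(S^3\setminus K)$. Write $H^+[M^{\pm1}]\subset H$ for the algebra of Laurent polynomials in $M$ with coefficients in $H^+$.

\begin{conjecture}[{\cite[p.~122]{BH95}}]\label{conj_bh}
Every knot satisfies
\begin{equation}\label{eq_bh}
L\in H^+[M^{\pm1}].
\end{equation}
\end{conjecture}

The main theorem of \cite{BS18} (Theorem 1.5 there) establishes \eqref{eq_bh} for torus knots, 2-bridge knots and the $(-2,3,2n+1)$ pretzel knots with $n\le 20$, and shows that it passes to connected sums. The torus knots are handled by a presentation of $H$ through an Ore extension, Chebyshev identities and covering arguments. The pretzel knots are checked by computer, and the 2-bridge case rests on explicit formulas from \cite{BH95,BS16}. In addition, \cite[Thm.~1.4]{BS18} derives Conjecture \ref{conj_bs} from \eqref{eq_bh}, provided that multiplication by $M-M^{-1}$ is injective on $H^+$. We know of no other proof of these results, and of no later extension of them.

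In this paper we replace the separate computations by one argument which applies to every knot. It needs no formula for $L$, only the relation $LM=ML$.

\begin{theorem}\label{thm_main}
For every knot $K\subset S^3$, the following statements hold.
\begin{enumerate}
\item The centralizer of $M$ in $H$ is $H^+[M^{\pm1}]$. In particular, $K$ satisfies \eqref{eq_bh}.
\item Multiplication by $M-M^{-1}$ is an injective map $H^+\to H^+[M^{\pm1}]$.
\end{enumerate}
\end{theorem}

Part (1) contains all cases of \cite[Thm.~1.5]{BS18}, including the statement on connected sums. The two parts together are the hypotheses of \cite[Thm.~1.4]{BS18}. We also give a direct proof of that implication, and so obtain the following.

\begin{corollary}\label{cor_main}
Conjecture \ref{conj_bs} holds for every knot. The morphisms $\alpha_{t_1,t_2}$ can be defined canonically, and $\alpha_{1,1}=\alpha$.
\end{corollary}

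Two classical facts motivate the proof. First, a matrix commuting with a non-scalar $2\times2$ matrix is a polynomial in it. This suggests that \eqref{eq_bh} can fail only at the two representations sending $M$ to $\pm\mathrm{Id}$. Second, all representations near these two are abelian. This is usually explained by the fact that the Alexander polynomial does not vanish at $1$ (compare \cite{Bur67,dR67,HPS01}). Statements about points do not suffice for \eqref{eq_bh}, so we prove a version of each fact inside $H$. Both versions involve the same ideal of $H^+$, and this is what allows us to combine them.

The paper is organized as follows. Section \ref{sec_cubic} describes the surfaces $X_{t_1,t_2}$ and the Dunkl embedding. In Section \ref{sec_bh} we introduce $H$ and deduce Corollary \ref{cor_main} from Theorem \ref{thm_main}. The theorem is proved in Section \ref{sec_proof}, which depends only on the definitions in Section \ref{sec_defs}. Section \ref{sec_remarks} discusses the scope of the results, and shows that \eqref{eq_bh} does not extend to $\SL_n$ for $n\geq3$.

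\section{Cubic surfaces and the Dunkl embedding}\label{sec_cubic}

In this section we write out the objects in Conjecture \ref{conj_bs}, with the conventions of \cite[Sec.~2]{BS18}. This material is needed only for Corollary \ref{cor_main}.

\subsection{The cubic surfaces}
Fix $t_1,t_2\in\C^*$ and put
\[
\bar t_i:=t_i-t_i^{-1},\qquad \tau:=t_2+t_2^{-1},\qquad p(x):=\bar t_2x-2\bar t_1 .
\]
By \cite{Obl04,Ter13}, the spherical DAHA of type $C^\vee C_1$ with parameters $q=-1$ and $(t_1,t_2,1,1)$ is the commutative algebra $\SH_{t_1,t_2}$ with generators $x,y,z$ and the single relation
\[
x^2+y^2+z^2+xyz+\bar t_1\bar t_2\,x=\bar t_1^{\,2}+\bar t_2^{\,2}+4 .
\]
Its spectrum is $X_{t_1,t_2}$. We replace the generator $z$ by $w:=2z+xy$. Since $\tau^2=\bar t_2^{\,2}+4$, the relation becomes
\begin{equation}\label{eq_cubic}
w^2-(x^2-4)y^2=p(x)^2-(x^2-4)\tau^2 .
\end{equation}

\subsection{The Dunkl embedding}
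Let $s$ be the involution of the field $\C(\xx,\yy)$ inverting both variables, and let $d:=\xx-\xx^{-1}$. The algebra $\SH_{1,1}$ is identified with the ring of $s$-invariant Laurent polynomials, its generators being
\[
x_T=\xx+\xx^{-1},\qquad y_T=\yy+\yy^{-1},\qquad z_T=-(\xx\yy+\xx^{-1}\yy^{-1}).
\]
Thus $w_T:=2z_T+x_Ty_T=-d(\yy-\yy^{-1})$ and $x_T^2-4=d^2$.

At our parameter values, the Dunkl operators of \cite{Sah99,NS04} are the following operators on $\C(\xx,\yy)$:
\[
T_2=t_2\,s\yy+\phi\,(1-s\yy),\qquad T_1=-T_2^{-1}\xx,\qquad\text{where }\ \phi:=(\bar t_2\xx-\bar t_1)/d .
\]
They satisfy $T_i^{-1}=T_i-\bar t_i$. The Dunkl embedding $\Phi:\SH_{t_1,t_2}\to\SH_{1,1}[d^{-2}]$ sends $x$, $y$, $z$ to the results of applying $\xx+\xx^{-1}$, $\,sT_2+T_2^{-1}s$, $\,sT_1+T_1^{-1}s$ to the constant function $1$. The next lemma expresses the formulas of \cite[Cor.~2.16]{BS18} in our coordinates.

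\begin{lemma}\label{lemma_dunkl}
We have $\Phi(x)=x_T$ and
\[
\Phi(y)=\frac12\Big(\tau y_T-\frac{p(x_T)\,w_T}{x_T^2-4}\Big),\qquad
\Phi(w)=\frac12\big(\tau w_T-p(x_T)\,y_T\big).
\]
\end{lemma}

\begin{proof}
Put $\kappa:=t_2-s(\phi)=\frac12(\tau+p(x_T)/d)$. Note that $(1+s)(\phi)=\bar t_2$ and $(1+s)(\phi\xx^{-1})=\bar t_1$. The definitions give $T_2(1)=\phi+s(\kappa\yy)$ and $T_1(1)=s(\phi\xx^{-1})-s(\kappa\xx\yy)$, so
\begin{align*}
\Phi(y)&=(1+s)T_2(1)-\bar t_2=(1+s)(\kappa\yy),\\
\Phi(z)&=(1+s)T_1(1)-\bar t_1=-(1+s)(\kappa\xx\yy).
\end{align*}
Hence $\Phi(w)=-(1+s)(\kappa d\yy)$. Substituting the value of $\kappa$ gives the claim.
\end{proof}

\section{The Brumfiel-Hilden algebra and the deformed peripheral map}\label{sec_bh}

\subsection{The Brumfiel-Hilden algebra}\label{sec_defs}
Following \cite{BH95}, for a group $\pi$ we set
\[
H:=\C[\pi]\big/\big\langle\, h(g+g^{-1})-(g+g^{-1})h \ :\ g,h\in\pi\,\big\rangle .
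\]
We use the same letter for an element of $\pi$ and its image in $H$. Inversion in $\pi$ induces a $\C$-linear anti-involution $a\mapsto a^*$ of $H$. Define
\[
\tr(a):=a+a^*,\qquad H^+:=\{a\in H\ :\ a^*=a\}.
\]
Since $a=\tr(a/2)$ for $a\in H^+$, the space $H^+$ equals $\tr(H)$, which is the span of the elements $g+g^{-1}$. It is therefore a central subalgebra of $H$, and the maps $*$ and $\tr$ are $H^+$-linear.

Given $M\in\pi$, put $\delta:=M-M^{-1}$. Then
\begin{equation}\label{eq_delta}
\delta^*=-\delta,\qquad M^{\pm1}=\tfrac12(\tr M\pm\delta),\qquad \delta^2=(\tr M)^2-4 .
\end{equation}
It follows that $H^+[M^{\pm1}]=H^++H^+\delta$. This algebra is commutative.

\subsection{The deformed peripheral map}
Now let $\pi$ be the group of a knot $K$, with meridian $M$ and longitude $L$. By \cite[Prop.~9.1]{BH95}, sending $\tr(g)$ to the function $\rho\mapsto\Tr\rho(g)$ identifies $H^+$ with the coordinate ring of $\chr(S^3\setminus K)$. In the sign convention of skein theory a loop corresponds to minus its trace, so $\alpha_*:\SH_{1,1}\to H^+$ is the substitution $\xx=-M$, $\yy=-L$. Writing $\xi:=-\tr M$ and $\eta:=-\tr L$, we have
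\begin{equation}\label{eq_alpha}
\alpha_*(x_T)=\xi,\qquad \alpha_*(y_T)=\eta,\qquad \alpha_*(w_T)=-\delta(L-L^{-1}).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor_main}, assuming Theorem \ref{thm_main}]
By part (1) of the theorem, $L=b_0+b_1\delta$ with $b_0,b_1\in H^+$. As in \cite[Prop.~3.5]{BS18}, applying $*$ gives $L^{-1}=b_0-b_1\delta$, so that
\begin{equation}\label{eq_c}
L-L^{-1}=c\,\delta\qquad\text{for some } c\in H^+ .
\end{equation}
By part (2), this $c$ is unique. Consider the assignment
\begin{equation}\label{eq_def}
x\mapsto\xi,\qquad y\mapsto\tfrac12\big(\tau\eta+p(\xi)c\big),\qquad w\mapsto-\tfrac12\big(p(\xi)\eta+\tau c\,\delta^2\big).
\end{equation}
We have $\xi^2-4=\delta^2$, and squaring \eqref{eq_c} gives $\eta^2-c^2\delta^2=4$. Therefore the identity
\[
\big(p(\xi)\eta+\tau c\,\delta^2\big)^2-\delta^2\big(\tau\eta+p(\xi)c\big)^2
=\big(p(\xi)^2-\delta^2\tau^2\big)\big(\eta^2-c^2\delta^2\big)
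\]
shows that \eqref{eq_def} respects the relation \eqref{eq_cubic}. We obtain an algebra map $\SH_{t_1,t_2}\to H^+$, and hence a morphism $\alpha_{t_1,t_2}$, without making any choices.

By \eqref{eq_alpha} and \eqref{eq_c}, $\alpha_*(w_T)=-c\,\delta^2$. Lemma \ref{lemma_dunkl} then shows that \eqref{eq_def} agrees with $\alpha_*\circ\Phi$ once $\delta^2$ is inverted. Finally, if $t_1=t_2=1$ then $\tau=2$ and $p=0$, so \eqref{eq_def} is $\alpha_*$ itself.
\end{proof}

\section{The centralizer of the meridian}\label{sec_proof}

In this section we prove Theorem \ref{thm_main}. Let $\pi$ be any group generated by finitely many conjugates $M_1,\dots,M_n$ of an element $M$. By the Wirtinger presentation, a knot group and its meridian have this property (see \cite[Ch.~3]{BZ03}). With the notation of Section \ref{sec_defs}, set
\[
C:=H^+[M^{\pm1}],\qquad J:=\tr(\delta H)=\{\delta h-h^*\delta\ :\ h\in H\}.
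\]
Since $\tr$ is $H^+$-linear, $J$ is an ideal of $H^+$. Since $J$ is central, $JH$ is a two-sided ideal of $H$.

\begin{lemma}\label{lemma_commute}
If $u\in H$ commutes with $M$ and $u^*=-u$, then $Ju\subset C$.
\end{lemma}

\begin{proof}
We have $(\delta u)^*=u\delta=\delta u$, so $\delta u$ is central. Hence, for every $h\in H$,
\[
(\delta h-h^*\delta)\,u=\delta hu-\delta uh^*=\delta\,\tr(hu)\in C.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma_cyclic}
We have $H=C+JH$.
\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo $JH$, so that $\delta h\equiv h^*\delta$ for all $h\in H$. Taking $h=M$ gives $\delta^2=\delta M-M^{-1}\delta\equiv0$. Consequently
\[
\delta h\delta\equiv h^*\delta^2\equiv 0\qquad\text{for all }h\in H .
\]
Thus, for $g\in\pi$, the product of $\delta$ and $g\delta g^{-1}$ in either order vanishes in $H/JH$. By \eqref{eq_delta}, $M$ then commutes with $gMg^{-1}$ in $H/JH$. The conjugates of $M$ generate $\pi$, so $M$ is central in $H/JH$. But then $M_i\equiv M$ for all $i$, and every element of $\pi$ is congruent to a power of $M$.
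\end{proof}

\begin{lemma}\label{lemma_nakayama}
There is an element $j\in J$ such that $(1-j)H\subset C$.
\end{lemma}

\begin{proof}
We first recall the standard argument that $H$ is a finitely generated $H^+$-module. By \eqref{eq_delta}, the elements $\delta_i:=M_i-M_i^{-1}$ generate $H$ as an $H^+$-algebra. They satisfy
\[
\delta_i^2\in H^+,\qquad \delta_i\delta_k+\delta_k\delta_i=\tr(\delta_i\delta_k)\in H^+ .
\]
Hence the $2^n$ products $\delta_{i_1}\cdots\delta_{i_r}$ with $i_1<\dots<i_r$ span $H$ over $H^+$.

Nakayama's lemma \cite[Cor.~2.5]{AM69} says that if $J$ is an ideal of a commutative ring and $Q$ is a finitely generated module with $JQ=Q$, then $(1-j)Q=0$ for some $j\in J$. By Lemma \ref{lemma_cyclic}, it applies to the $H^+$-module $Q=H/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix $j$ as in Lemma \ref{lemma_nakayama}.

(1) Every element of $C$ commutes with $M$. Conversely, if $a\in H$ commutes with $M$, then so does $u:=a-a^*=2a-\tr(a)$. Lemmas \ref{lemma_commute} and \ref{lemma_nakayama} give
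\[
u=ju+(1-j)u\in C ,
\]
and so $a=\frac12(\tr(a)+u)\in C$. Taking $a=L$ proves \eqref{eq_bh}.

(2) Suppose that $b\in H^+$ and $b\delta=0$. Then $bJ=\tr(b\delta H)=0$, so $b=(1-j)^2b$. Let $I$ be the two-sided ideal of $H$ generated by all commutators $[h,h']=hh'-h'h$. The abelianization of a knot group is infinite cyclic and generated by $M$, so $H/I$ is the Laurent polynomial ring $\C[M^{\pm1}]$. This is a domain in which $\delta\neq0$, so $b\in I$. On the other hand, since $C$ is commutative,
\[
(1-j)^2\,[h,h']=[(1-j)h,\,(1-j)h']=0\qquad\text{for all }h,h'\in H.
\]
Thus $(1-j)^2I=0$, and $b=0$.
\end{proof}

\section{Further remarks}\label{sec_remarks}

\subsection{Scope of the results}
The proof of Theorem \ref{thm_main}(1) applies to every group generated by finitely many conjugates of $M$. Part (2) uses in addition that the abelianization is infinite.

The element $c$ of \eqref{eq_c} satisfies
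\[
c\,\big((\tr M)^2-4\big)=\tr(ML)-\tr(ML^{-1}).
\]
It is therefore a regular extension to $\chr(S^3\setminus K)$ of the rational function $F$ considered in the introduction of \cite{BS16}.

\begin{remark}
The original conjecture of \cite{BS16} concerns arbitrary $q$ and a nonsymmetric version of the skein module, and it includes the assertion that this module embeds in its localization. We do not address these stronger statements. In particular, we do not claim that $\delta^2$ is always a non-zero-divisor in $H^+$. When it is, \eqref{eq_def} is the only morphism satisfying Conjecture \ref{conj_bs}.
\end{remark}

\subsection{Higher rank}
An analogue of \eqref{eq_bh} for $\SL_n$ is tentatively proposed in \cite[Conj.~8.1]{BS18}. There $H$ is replaced by the algebra of equivariant matrix-valued functions on $\mathrm{Hom}(\pi,\SL_n)$, and $H^+$ by the algebra of invariant scalar functions. Evaluated at a representation $\rho$, this analogue would make $\rho(L)$ a Laurent polynomial in $\rho(M)$ with complex coefficients.

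\begin{proposition}
For every $n\geq3$, the $\SL_n$ analogue of \eqref{eq_bh} fails for the trefoil.
\end{proposition}

\begin{proof}
The trefoil group is $\langle a,b\mid aba=bab\rangle$, with $M=a$ and $L=(aba)^2a^{-6}$. The assignment
\[
a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\]
defines a representation sending $(aba)^2$ to $-\mathrm{Id}$. Let $\rho$ be its direct sum with the trivial representation of dimension $n-2$. Then $\rho(M)$ is unipotent, so any Laurent polynomial in $\rho(M)$ has only one eigenvalue. However, both $-1$ and $1$ are eigenvalues of $\rho(L)$.
\end{proof}

\end{document}
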